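\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.05in]{geometry}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Assumption}[Theorem]{Assumption}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}
\numberwithin{equation}{section}

\def\E{\mathbb{E}}
\def\P{\mathbb{P}}
\def\R{\mathbb{R}}
\def\Ec{\mathcal{E}}
\def\Fc{\mathcal{F}}
\def\Mc{\mathcal{M}}
\def\Wc{\mathcal{W}}
\def\1{\mathbf{1}}
\def\eps{\varepsilon}
\def\Law{\mathrm{Law}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{Branching diffusion weights and uniqueness\\ for the Burgers superprocess}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove uniqueness in law for the nonnegative solutions of
$\partial_tu=\frac12\partial_x^2u-\partial_xF(u)+\sqrt u\,\dot W$,
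for every locally Lipschitz flux $F$ and every bounded integrable initial density. A quadratic flux gives the Burgers superprocess of Bonnet and Adler \cite{BA}, who constructed a solution and left its uniqueness open. Our tool is the differentiation weight which Henry-Labord\`ere, Oudjane, Tan, Touzi and Warin \cite{HOTTW} attach to the particles of a branching diffusion in order to absorb a gradient nonlinearity. We place such weights on the genealogical tree of super-Brownian motion and average them over the positions of the ancestors. The flux then becomes an integrable perturbation in total variation. The proof also shows that the law of the solution at a fixed time is absolutely continuous with respect to that of super-Brownian motion, and it extends to systems and to nonlocal velocities.
\end{abstract}

\section{Introduction}

This paper establishes uniqueness in law for the nonnegative solutions of
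\begin{equation}\label{eq:SPDE}
\partial_tu=\tfrac12\partial_x^2u-\partial_xF(u)+\sqrt u\,\dot W,\qquad t>0,\quad x\in\R,
\end{equation}
where $\dot W$ is a space-time white noise and $F$ is a nonlinear flux. The equation describes a critically branching population whose individuals diffuse, and drift with a velocity $F(u)/u$ set by the density at their own location.

For $F=0$, the solution is the density of super-Brownian motion, see Konno \& Shiga \cite{KS} and Reimers \cite{Reimers}, and its law is identified by its Laplace functional. The quadratic flux was introduced by Bonnet \& Adler \cite{BA} under the name of Burgers superprocess. They proved that a H\"older continuous solution exists, and raised the question of uniqueness. To our knowledge this question has remained open, for the quadratic flux as for any other nonlinear one. Pathwise uniqueness is not to be expected, since Li \& Sun \cite{LS} recently showed that it fails for $F=0$.

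Uniqueness is known for several other interactions. The Girsanov theorem of Dawson \cite{Dawson} handles interactive growth rates. Perkins \cite[Chapter V]{Perkins} and Donnelly \& Kurtz \cite{DK} allow for velocities which are Lipschitz in the population for a Wasserstein distance. Xiong \cite{Xiong} characterizes super-Brownian motion through its distribution function. For branching or Wright--Fisher noise, drifts of the form $g(u)$ were treated by Athreya \& Tribe \cite{AT} and, for very irregular $g$, by Barnes, Mytnik \& Sun \cite{BMS}, Mytnik \& Weinberger \cite{MW} and Koskela \& Tough \cite{KT}. Density-dependent branching rates are studied by Mytnik \cite{Mytnik} and Li, Xiong \& Yang \cite{LXY}. Equation \eqref{eq:SPDE} is of a different kind: the velocity is not a weakly continuous function of the population, and the drift $\partial_xF(u)$ is only a distribution. For such drifts, uniqueness is available when the noise is additive and non-degenerate, see Priola \cite{Priola}.

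Our main result, Theorem \ref{thm:main}, gives uniqueness in law for every locally Lipschitz flux, and also for velocities which are only H\"older continuous in the density. The initial density may be any bounded integrable function. Theorem \ref{thm:Burgers} deduces that, for such initial data, the Burgers superprocess is well posed among all nonnegative solutions which are locally bounded in time with values in $L^2(\R)$.

The method comes from the work of Henry-Labord\`ere, Oudjane, Tan, Touzi \& Warin \cite{HOTTW} on deterministic semilinear PDEs. They represent a nonlinearity in the gradient by giving a particle of a branching diffusion the weight $b\,\Delta B/\Delta T$, where $b$ is the direction of differentiation, $\Delta T$ is the random lifetime of the particle and $\Delta B$ is its Brownian increment.

Let us explain how this applies to the Burgers flux $F(r)=r^2/2$. Denote by $S_t$ the semigroup of super-Brownian motion, and by $G_t\Phi(f)$ the derivative of $S_t\Phi$ at the density $f$ in the direction $-\partial_xF(f)$. Formally,
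\begin{equation}\label{eq:formal}
\E[\Phi(u_t)]=S_t\Phi(u_0)+\int_0^t\E\big[G_{t-s}\Phi(u_s)\big]ds .
\end{equation}
We look for a bound on $G_t\Phi$ which involves only $\sup|\Phi|$ and is integrable at $t=0$.
\begin{itemize}
\item The individuals with descendants at time $t$ form a branching Brownian motion. It has a Poisson number of ancestors, of mean $2\|f\|_1/t$, and each of them first branches at a time uniformly distributed on $(0,t)$.
\item Moving an ancestor located at $x$ with velocity $f(x)/2$ produces the weight $\frac12f(x)\,\Delta B/\Delta T$ of \cite{HOTTW}. There are about $1/t$ such centered weights, each of typical size $t^{-1/2}$. Their sum is at best of order $1/t$, which just fails to be integrable.
\item The population at time $t$ depends on an ancestor only through the time $r$ and the place $y$ of its first branching. So we may replace its weight by the conditional expectation given $(r,y)$, which is
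\[
-\,\frac{\partial_yP_rF(f)(y)}{P_rf(y)},
\]
where $P_r$ is the heat semigroup. Ancestors coming from the left and from the right now cancel each other. Any H\"older modulus of continuity of $f$ in $L^1$ improves the bound to $t^{\theta-1}$ for some $\theta>0$.
\end{itemize}
The last bound is not uniform in $f$, so we do not iterate \eqref{eq:formal} indefinitely as in \cite{HOTTW}. We compare two solutions over short time steps instead, restarting each step from the common part of their laws. No smallness of the horizon or of the flux is then needed.

Comparing martingale problems through a formula such as \eqref{eq:formal} goes back to Stroock \& Varadhan \cite{SV}. It was carried out for finite-dimensional branching systems in \cite{ABBP,DP06}. The genealogical tree that we use is classical, see Dawson \& Perkins \cite{DP91}, and so is the conditioning of a weight to reduce its variance, see \cite{FLLL}.

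In Section \ref{sect:weights} we define solutions and construct the weighted branching diffusion. Section \ref{sect:main} proves uniqueness, first under abstract integrability conditions, which are then verified for all solutions. Section \ref{sect:Burgers} deals with the Burgers superprocess, and Section \ref{sect:further} discusses extensions and limitations.

\section{The weighted branching diffusion}\label{sect:weights}

\subsection{Conservation laws with branching noise}

Let $\Mc$ be the space of finite measures on $\R$ with the weak topology. Let $\Ec$ be the set of nonnegative functions in $L^1(\R)\cap L^\infty(\R)$, viewed as a Borel subset of $\Mc$. We write $\ip{\mu}{\phi}=\int\phi\,d\mu$, we denote by $p_t$ the centered Gaussian density of variance $t$, and we set $P_tf:=p_t*f$ and
\[
\omega(f,\ell):=\sup_{|z|\le\ell}\|f(\cdot+z)-f\|_1 .
\]

\begin{Assumption}\label{ass:F}
The flux $F:\R_+\to\R$ satisfies $F(0)=0$. There is $\beta\in(0,1]$ such that, for every $L>0$ and some constant $A_L$,
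\[
|F(r)-F(r')|\le A_L\,(r\vee r')^{1-\beta}|r-r'|^\beta\qquad\text{for all }r,r'\in[0,L].
\]
\end{Assumption}

\begin{Remark}{\rm
Since adding a constant to $F$ does not change \eqref{eq:SPDE}, the case $\beta=1$ covers all locally Lipschitz fluxes. The assumption also holds for $F(r)=rb(r)$ with $b$ locally $\beta$-H\"older. We use it only through the following consequence of H\"older's inequality: if $f\in\Ec$ and $\|f\|_1+\|f\|_\infty\le L$, then
\begin{equation}\label{eq:Fprop}
|F(f)|\le A_Lf\qquad\text{and}\qquad \omega(F(f),\ell)\le A_L(2L)^{1-\beta}\,\omega(f,\ell)^\beta .
\end{equation}
}\end{Remark}

Assumption \ref{ass:F} is in force throughout, and $u_0\in\Ec$ is fixed. All filtrations satisfy the usual conditions.

\begin{Definition}\label{def:sol}
A solution of \eqref{eq:SPDE} is an adapted $\Ec$-valued process $u$, started from $u_0$ and continuous in $\Mc$, such that $\sup_{t\le T}\|u_t\|_\infty<\infty$ a.s. for all $T$, and such that the following holds with $J_s=F(u_s)$. For all $\phi\in C_c^\infty(\R)$,
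\begin{equation}\label{eq:MP}
\begin{gathered}
M_t(\phi):=\ip{u_t}{\phi}-\ip{u_0}{\phi}-\int_0^t\Big(\tfrac12\ip{u_s}{\phi''}+\ip{J_s}{\phi'}\Big)ds\\
\text{is a continuous local martingale with bracket }\int_0^t\ip{u_s}{\phi^2}ds .
\end{gathered}
\end{equation}
\end{Definition}

As usual, \eqref{eq:MP} is equivalent to the weak form of \eqref{eq:SPDE} on an extension of the probability space.

More generally, we call $(u,J)$ \emph{admissible} if $u$ is a continuous adapted $\Mc$-valued process started from $u_0$, $J$ is a progressively measurable process of signed measures with $\sup_{s\le T}|J_s|(\R)<\infty$ a.s. for all $T$, and \eqref{eq:MP} holds. By the standard approximation arguments, see \cite[Section II.5]{Perkins}, $M$ then extends to an orthogonal martingale measure with intensity $u_s(dx)ds$, and \eqref{eq:MP} extends to time-dependent test functions in $C_b^{1,2}$. The choice $\phi=1$ shows that the total mass is a Feller diffusion. Hence
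\[
m^*:=\sup_{t\le T}\ip{u_t}{1}
\]
has finite moments of all orders, which depend only on $T$ and $\|u_0\|_1$.

\subsection{The genealogy of super-Brownian motion}

For $0\le\phi\in C_c^\infty(\R)$, set $e_\phi(\mu):=e^{-\ip{\mu}{\phi}}$, and let $v$ be the bounded nonnegative solution of
\begin{equation}\label{eq:logLaplace}
\partial_tv=\tfrac12\partial_x^2v-\tfrac12v^2,\qquad v_0=\phi .
\end{equation}
It belongs to $C_b^{1,2}([0,T]\times\R)$ for all $T$. We use two classical facts, see \cite[Sections II.5 and II.7]{Perkins}. The transition kernel $S_t$ of super-Brownian motion satisfies $S_te_\phi(\mu)=e^{-\ip{\mu}{v_t}}$. There is also a probability kernel $Q_t(x,\cdot)$ on $\Mc$, the law of a cluster of age $t>0$ rooted at $x$, such that for all such $\phi$,
\[
\int e_\phi(\nu)\,Q_t(x,d\nu)=q_t(x):=1-\tfrac t2v_t(x).
\]
From \eqref{eq:logLaplace} we get $\partial_t(tq)=\frac12\partial_x^2(tq)+q^2$, and therefore
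\begin{equation}\label{eq:KPP}
q_t=\frac1t\int_0^tP_r\big(q_{t-r}^2\big)\,dr .
\end{equation}
In words, a cluster is obtained by running a Brownian particle for a uniform time $r\in(0,t)$, and then replacing it by two independent clusters of age $t-r$.

\subsection{The differentiation weight}

Fix $t>0$ and $f\in\Ec\setminus\{0\}$. We make the following construction.
\begin{enumerate}
\item The first branching points $(T_i,Y_i)_i$ form a Poisson process on $(0,t)\times\R$ with the finite intensity $\Lambda(dr,dy):=2t^{-2}P_rf(y)\,dr\,dy$.
\item Given these points, $\nu_i$ and $\nu_i'$ are independent clusters of law $Q_{t-T_i}(Y_i,\cdot)$, independently over $i$. We set $\Xi:=\sum_i(\nu_i+\nu_i')$.
\item The weight is $\Wc:=\sum_ih(T_i,Y_i)$, where
\begin{equation}\label{eq:h}
h(r,y):=-\frac{\partial_yP_rF(f)(y)}{P_rf(y)}
=\int_{\{f>0\}}\frac{F(f(x))}{f(x)}\,\frac{y-x}{r}\;\frac{f(x)p_r(y-x)}{P_rf(y)}\,dx .
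\end{equation}
\end{enumerate}
Since $\|p_r'\|_1\le r^{-1/2}$, we have $h\in L^1(\Lambda)$, and $\int h\,d\Lambda=0$. So $\Wc$ is integrable and centered. For bounded Borel $\Phi:\Mc\to\R$, define
\[
G_t\Phi(f):=\E\big[\Phi(\Xi)\,\Wc\big],\qquad
\Gamma_t(f):=\E[\Wc^2]^{1/2}=\Big(\int h^2d\Lambda\Big)^{1/2}\in[0,\infty],
\]
and $G_t\Phi(0)=\Gamma_t(0):=0$. These functions are jointly measurable in $(t,f)$, and $\Phi\mapsto G_t\Phi(f)$ is a signed measure of total variation at most $\Gamma_t(f)$.

\begin{Proposition}\label{prop:weight}
{\rm(i)} The law of $\Xi$ is $S_t(f,\cdot)$, and
\begin{equation}\label{eq:IBP}
G_te_\phi(f)=-\ip{F(f)}{\partial_xv_t}\,e^{-\ip{f}{v_t}} .
\end{equation}
{\rm(ii)} For every $L$ there is a constant $C_L$ such that, if $\|f\|_1+\|f\|_\infty\le L$,
\begin{equation}\label{eq:Gamma}
\Gamma_t(f)^2\le\frac{C_L}{t^2}\int_0^t\omega(f,\sqrt r)^{2\beta/3}\,\frac{dr}{r}.
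\end{equation}
\end{Proposition}

\begin{proof}
(i) Put $g(r,y):=q_{t-r}(y)^2$. Given the branching points, the expectation of $e_\phi(\Xi)$ is $\prod_ig(T_i,Y_i)$. By \eqref{eq:KPP},
\[
\E[e_\phi(\Xi)]=\exp\Big(-\int(1-g)\,d\Lambda\Big)=\exp\Big(-\frac2t\ip{f}{1-q_t}\Big)=e^{-\ip{f}{v_t}},
\]
which identifies the law of $\Xi$. Summing over the Poisson number of points gives $\E[e_\phi(\Xi)\Wc]=e^{-\ip{f}{v_t}}\int hg\,d\Lambda$, which is a case of Mecke's formula. Using \eqref{eq:KPP} again,
\[
\int hg\,d\Lambda=\frac2{t^2}\int_0^t\ip{F(f)}{\partial_xP_r(q_{t-r}^2)}\,dr
=\frac2t\ip{F(f)}{\partial_xq_t}=-\ip{F(f)}{\partial_xv_t}.
\]

(ii) Let $J:=F(f)$. We have $\int p_r'=0$ and $\omega(J,|z|)\le(1+|z|/\sqrt r)\,\omega(J,\sqrt r)$. Hence
\[
\int|h(r,y)|\,P_rf(y)\,dy=\|p_r'*J\|_1\le\int|p_r'(z)|\,\omega(J,|z|)\,dz\le\frac{2}{\sqrt r}\,\omega(J,\sqrt r).
\]
The last expression in \eqref{eq:h} is an average with respect to a probability density in $x$. By Jensen's inequality,
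\[
\int h(r,y)^4P_rf(y)\,dy\le A_L^4\iint\Big(\frac{y-x}{r}\Big)^4f(x)p_r(y-x)\,dx\,dy\le\frac{3A_L^4L}{r^2}.
\]
Writing $h^2=|h|^{2/3}|h|^{4/3}$, H\"older's inequality yields
\[
\int h(r,y)^2P_rf(y)\,dy\le(12A_L^4L)^{1/3}\,\frac{\omega(J,\sqrt r)^{2/3}}{r}.
\]
We integrate in $r$ and apply \eqref{eq:Fprop}.
\end{proof}

\section{The main uniqueness result}\label{sect:main}

We first derive uniqueness from two integrability conditions on the weights. We then show that every solution satisfies them.

\subsection{Representation of the law and uniqueness}

The following is the rigorous form of \eqref{eq:formal}. It requires no regularity of $\Phi$.

\begin{Proposition}\label{prop:rep}
Let $u$ be a solution, $0\le a<t$, and $\sigma\ge a$ a stopping time with $\E\int_a^{t\wedge\sigma}\Gamma_{t-s}(u_s)ds<\infty$. Then, for every bounded $\Fc_a$-measurable $Y$ and every bounded Borel $\Phi$,
\begin{equation}\label{eq:rep}
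\E\big[Y\,S_{t-t\wedge\sigma}\Phi(u_{t\wedge\sigma})\big]
=\E\big[Y\,S_{t-a}\Phi(u_a)\big]+\E\Big[Y\int_a^{t\wedge\sigma}G_{t-s}\Phi(u_s)\,ds\Big].
\end{equation}
\end{Proposition}

\begin{proof}
(i) Let $\Phi=e_\phi$. By \eqref{eq:MP} and \eqref{eq:logLaplace}, the process $s\mapsto\ip{u_s}{v_{t-s}}$ has drift $\frac12\ip{u_s}{v_{t-s}^2}+\ip{F(u_s)}{\partial_xv_{t-s}}$, and its bracket has density $\ip{u_s}{v_{t-s}^2}$. It\^o's formula and \eqref{eq:IBP} show that
\[
S_{t-s}\Phi(u_s)-\int_a^sG_{t-r}\Phi(u_r)\,dr,\qquad s\in[a,t],
\]
is a local martingale. Once stopped at $\sigma$, it is dominated by the integrable variable $1+\int_a^{t\wedge\sigma}\Gamma_{t-r}(u_r)dr$. It is then a martingale, and \eqref{eq:rep} follows.

(ii) As functions of $\Phi$, the three terms of \eqref{eq:rep} are finite signed measures on $\Mc$. For the last one this is due to the integrability condition. The functions $e_\phi$ form a multiplicative class which contains $1$ and generates the Borel $\sigma$-field. The monotone class theorem gives \eqref{eq:rep} for all bounded Borel $\Phi$.
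\end{proof}

\begin{Assumption}\label{ass:int}
{\rm(i)} There are stopping times $\tau_L\uparrow\infty$ such that, for each $L$, the quantity $\E\int_0^{t\wedge\tau_L}\Gamma_{t-s}(u_s)ds$ is finite for all $t>0$ and tends to $0$ as $t\downarrow0$.

\noindent{\rm(ii)} There is $\theta>0$ such that, with $N(f):=\sup_{0<t\le1}t^{1-\theta}\Gamma_t(f)$, we have $\sup_{\delta\le s\le T}N(u_s)<\infty$ a.s. for all $0<\delta<T$.
\end{Assumption}

The supremum defining $N$ may be restricted to rational $t$, so $N$ is Borel. We denote by $\|\nu\|:=\sup_{|\Phi|\le1}\nu(\Phi)$ the total variation of a signed measure $\nu$ on $\Mc$.

\begin{Theorem}\label{thm:abstract}
Two solutions $u^1,u^2$ which start from $u_0$ and satisfy Assumption \ref{ass:int} have the same law.
\end{Theorem}

\begin{proof}
By decreasing $\theta$, we may assume that it is the same for both solutions. Fix $0<s_1<\dots<s_k=T$ and Borel functions $\Phi_1,\dots,\Phi_k:\Mc\to[0,1]$. We must show that
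\[
\Delta:=\Big|\E\prod_l\Phi_l(u^1_{s_l})-\E\prod_l\Phi_l(u^2_{s_l})\Big|=0 .
\]

(i) \emph{Small times.} Proposition \ref{prop:rep} with $a=0$, $Y=1$ and $\sigma=\tau^i_L$ gives, for $0<\delta\le T$,
\[
\big\|\Law(u^i_\delta)-S_\delta(u_0,\cdot)\big\|\le2\P[\tau^i_L\le T]+\E\int_0^{\delta\wedge\tau^i_L}\Gamma_{\delta-s}(u^i_s)\,ds .
\]
Letting $\delta\downarrow0$ and then $L\to\infty$, we obtain
\begin{equation}\label{eq:small}
\lim_{\delta\downarrow0}\big\|\Law(u^1_\delta)-\Law(u^2_\delta)\big\|=0 .
\end{equation}

(ii) \emph{Localization.} Fix $\delta\in(0,s_1)$ and $K>0$, and set
\[
\sigma^i:=\inf\{s\ge\delta:N(u^i_s)>K\},\qquad \eps_K:=\P[\sigma^1\le T]+\P[\sigma^2\le T].
\]
Choose a grid $\delta=t_0<\dots<t_n=T$ which contains all the $s_l$, and whose mesh $\eta\le1$ satisfies $K\eta^\theta/\theta\le\frac12$. Define
\[
Y^i_j:=\1_{\{t_j<\sigma^i\}}\prod_{l:\,s_l\le t_j}\Phi_l(u^i_{s_l}),\qquad
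\mu^i_j(\Phi):=\E\big[Y^i_j\,\Phi(u^i_{t_j})\big],
\]
and $\pi_j:=\sum_{i=1,2}\P[t_j<\sigma^i\le t_{j+1}]$. We claim that
\begin{equation}\label{eq:step}
\|\mu^1_{j+1}-\mu^2_{j+1}\|\le\|\mu^1_j-\mu^2_j\|+2\pi_j .
\end{equation}

(iii) \emph{Proof of the claim.} Let $\mu:=\mu^1_j\wedge\mu^2_j$, and write $\mu=g^i\mu^i_j$ with $0\le g^i\le1$. For $t\in[t_j,t_{j+1}]$, consider the measures
\[
\nu^i_t(\Phi):=\E\big[Y^i_j\,g^i(u^i_{t_j})\,\1_{\{t<\sigma^i\}}\Phi(u^i_t)\big].
\]
They are carried by $\{N\le K\}$. Apply Proposition \ref{prop:rep} with $a=t_j$, $\sigma=\sigma^i\vee t_j$ and $Y=Y^i_jg^i(u^i_{t_j})$. For $|\Phi|\le1$, this gives
\[
\Big|\nu^i_t(\Phi)-\mu(S_{t-t_j}\Phi)-\int_{t_j}^t\nu^i_s(G_{t-s}\Phi)\,ds\Big|\le\P[t_j<\sigma^i\le t].
\]
The term $\mu(S_{t-t_j}\Phi)$ is the same for $i=1,2$, and $|G_{t-s}\Phi|\le K(t-s)^{\theta-1}$ on $\{N\le K\}$. So the finite number $d:=\sup_{t_j\le t\le t_{j+1}}\|\nu^1_t-\nu^2_t\|$ satisfies $d\le\pi_j+\frac12d$, that is, $d\le2\pi_j$.

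Next, the measure $\Phi\mapsto\E[Y^i_j\1_{\{t_{j+1}<\sigma^i\}}\Phi(u^i_{t_{j+1}})]$ is the sum of $\nu^i_{t_{j+1}}$ and a positive measure of mass at most $(\mu^i_j-\mu)(\Mc)$. These two bounds, for $i=1,2$, add up to $\|\mu^1_j-\mu^2_j\|$. Finally, $\mu^i_{j+1}$ is obtained by multiplying this measure by $\Phi_l$ if $t_{j+1}=s_l$, and by $1$ otherwise. This does not increase the distance in total variation, and \eqref{eq:step} follows.

(iv) \emph{Conclusion.} We have
\[
\|\mu^1_0-\mu^2_0\|\le\|\Law(u^1_\delta)-\Law(u^2_\delta)\|+\eps_K,\qquad
\Delta\le\|\mu^1_n-\mu^2_n\|+\eps_K,
\]
and $\sum_j\pi_j\le\eps_K$. Summing \eqref{eq:step}, we get
\[
\Delta\le\|\Law(u^1_\delta)-\Law(u^2_\delta)\|+4\eps_K .
\]
The grid no longer appears. By Assumption \ref{ass:int}(ii), $\eps_K\to0$ as $K\to\infty$. We then let $\delta\downarrow0$ and use \eqref{eq:small}.
\end{proof}

\subsection{Verification of the integrability conditions}

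In view of \eqref{eq:Gamma}, we need a modulus of continuity for $u_s$ in $L^1$. We obtain it from a Sobolev estimate and a bound on the spread of the population. Let $H$ be the Sobolev space $H^{1/4}(\R)$, with $\|f\|_H^2:=\frac1{2\pi}\int(1+\xi^2)^{1/4}|\hat f(\xi)|^2d\xi$. By Plancherel's identity,
\begin{equation}\label{eq:shift}
\|f(\cdot+z)-f\|_2\le2|z|^{1/4}\|f\|_H .
\end{equation}

\begin{Proposition}\label{prop:apriori}
Let $(u,J)$ be admissible. Then $w_t:=u_t-P_tu_0$ has continuous paths in $H$. Let moreover $T>0$, and let $\tau$ be a stopping time such that $|J_s|\le Au_s$ for $s<\tau$. The following holds with constants which depend on $(u,J,\tau)$ only through $A$ and $\|u_0\|_1$.

\noindent{\rm(i)} For $t\le T$, $\E\big[\|w_t\|_H^2\1_{\{t<\tau\}}\big]\le Ct^{1/4}$. Moreover,
\[
\E\Big[\sup_{0\le s<t\le T\wedge\tau}\frac{\|w_t-w_s\|_H}{(t-s)^{1/32}}\Big]\le C .
\]
{\rm(ii)} Let $\varrho\ge1$ be a $C^2$ function with $\varrho'$ and $\varrho''$ bounded, $\delta\in[0,T]$ and $K>0$. On $\{\delta\le\tau\}$,
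\[
\P\Big[\sup_{\delta\le t\le T\wedge\tau}\ip{u_t}{\varrho}>K\,\Big|\,\Fc_\delta\Big]\le\frac{C_\varrho\,\ip{u_\delta}{\varrho}}{K}.
\]
{\rm(iii)} For $t\in(0,T]$, let $n_t$ be the number of intervals $I_k:=[k\sqrt t,(k+1)\sqrt t]$, $k\in\mathbb Z$, which are charged by $u_t$. Then $\E[n_t\1_{\{t<\tau\}}]\le C/t$.
\end{Proposition}

\begin{proof}
(i) The test functions $P_{t-s}\phi$ give the mild form $w=D+Z$, where
\begin{equation}\label{eq:mild}
D_t:=-\int_0^tp'_{t-s}*J_s\,ds,\qquad Z_t:=\int_0^t\!\!\int p_{t-s}(\cdot-y)\,M(ds,dy).
\end{equation}
For $r,\eta\in(0,T]$, Fourier transformation and the inequality $(1-e^{-x})^2\le x^{1/8}$ yield
\begin{align*}
\|p_r\|_H^2&\le Cr^{-3/4},&\|p_{r+\eta}-p_r\|_H^2&\le C\eta^{1/8}r^{-7/8},\\
\|p'_r\|_H&\le Cr^{-7/8},&\|p'_{r+\eta}-p'_r\|_H&\le C\eta^{1/16}r^{-15/16}.
\end{align*}
All these powers of $r$ are integrable at $0$. The second line shows that, for $s<t\le T$,
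\[
\|D_t\|_H\le Ct^{1/8}\sup_{r<t}|J_r|(\R),\qquad
\|D_t-D_s\|_H\le C(t-s)^{1/16}\sup_{r<t}|J_r|(\R).
\]
The supremum is at most $Am^*$ when $t\le\tau$. The first line, the Burkholder--Davis--Gundy inequality in $H$ and the moments of $m^*$ show that, for every $k\ge2$,
\[
\E\|Z_t\|_H^k\le C_kt^{k/8},\qquad \E\|Z_t-Z_s\|_H^k\le C_k(t-s)^{k/16}.
\]
By Kolmogorov's criterion with $k=64$, $Z$ has a version such that
\begin{equation}\label{eq:Z}
\E\|Z\|_{C^{1/32}([0,T];H)}\le C(T,\|u_0\|_1).
\end{equation}
By continuity, the identity $w_t=D_t+Z_t$ holds a.s. for all $t$. This proves the first assertion and (i). In particular, every $u_t$ has a density, and $u$ is continuous in $L^2$.

(ii) The functions $\varrho_n:=n\varrho/(n+\varrho)$ belong to $C_b^2$, are at least $\frac12$, and have first and second derivatives bounded uniformly in $n$. Hence, for a constant $c$ independent of $n$, the process $e^{-ct}\ip{u_t}{\varrho_n}$ stopped at $\tau$ is a nonnegative supermartingale. We apply the maximal inequality and let $n\to\infty$.

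(iii) We use a supersolution, in the manner of Iscoe \cite{Iscoe}. Let $d(y)$ be the distance from $y$ to $I_k$, and set
\[
\psi_k(r,y):=\frac{c(r)}{a(r,y)},\qquad c(r):=10\,e^{2A\sqrt r},\qquad a(r,y):=r+d(y)^2 .
\]
Then $\partial_r\psi_k=A\psi_k/\sqrt r-c/a^2$ and $|\partial_y\psi_k|\le\psi_k/\sqrt r$. Away from the endpoints of $I_k$ we also have $\partial_y^2\psi_k\le8c/a^2$. Therefore
\[
-\partial_r\psi_k+\tfrac12\partial_y^2\psi_k+A|\partial_y\psi_k|\le\frac{5c}{a^2}\le\tfrac12\psi_k^2 .
\]
Let $\eta>0$. Since $\partial_y\psi_k$ is Lipschitz in $y$ and $u_s$ has no atoms, a mollification shows that $\psi_k(t+\eta-s,y)$ may be used as a test function. By It\^o's formula, $1-\exp(-\ip{u_s}{\psi_k(t+\eta-s,\cdot)})$, stopped at $\tau$, is a nonnegative supermartingale on $[0,t]$. As $\psi_k(\eta,\cdot)\ge10/\eta$ on $I_k$, letting $\eta\downarrow0$ gives
\[
\P[u_t(I_k)>0,\ t<\tau]\le\ip{u_0}{\psi_k(t,\cdot)} .
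\]
It remains to note that $\sum_k\psi_k(t,y)\le Ct^{-1}\sum_{j\ge0}(1+j^2)^{-1}$ for all $y$.
\end{proof}

We can now state the main result of the paper.

\begin{Theorem}\label{thm:main}
Let Assumption \ref{ass:F} hold and let $u_0\in\Ec$.

\noindent{\rm(i)} Every solution of \eqref{eq:SPDE} satisfies Assumption \ref{ass:int}. Consequently, all solutions started from $u_0$ have the same law.

\noindent{\rm(ii)} For every solution and every $t>0$, the law of $u_t$ is absolutely continuous with respect to the law $S_t(u_0,\cdot)$ of super-Brownian motion.
\end{Theorem}

\begin{proof}
Set $\theta:=\beta/48$ and $\tau_L:=\inf\{t:\|u_t\|_1+\|u_t\|_\infty>L\}$, so that $\tau_L\uparrow\infty$. Fix $L$ and $T$, on which the constants may depend, and write $\tau:=\tau_L$. Proposition \ref{prop:apriori} applies with $A=A_L$.

(i) We first check Assumption \ref{ass:int}(i). The function $u_s(\cdot+z)-u_s$ vanishes outside a set of measure at most $2\sqrt s\,n_s$. Applying the Cauchy--Schwarz inequality on this set, together with \eqref{eq:shift}, we get
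\[
\omega(u_s,\ell)\le\omega(P_su_0,\ell)+2\ell^{1/4}(2\sqrt s\,n_s)^{1/2}\|w_s\|_H .
\]
The first term is at most $\|u_0\|_1\min(2,\ell/\sqrt s)$. By Proposition \ref{prop:apriori}(i) and (iii), the second has expectation at most $C\ell^{1/4}s^{-1/4}s^{1/8}$ on $\{s<\tau\}$. Thus
\begin{equation}\label{eq:mod1}
\E\big[\omega(u_s,\sqrt r)\1_{\{s<\tau\}}\big]\le C(r/s)^{1/8},\qquad r>0,\quad 0<s\le T.
\end{equation}
Moreover, $u_s\to u_0$ in $L^2$ and $\|u_s\|_1\to\|u_0\|_1$ a.s. as $s\downarrow0$. By Scheff\'e's lemma, $u_s\to u_0$ in $L^1$. Since $\omega(u_s,\ell)\le\omega(u_0,\ell)+2\|u_s-u_0\|_1$, dominated convergence gives
\begin{equation}\label{eq:mod2}
\gamma(t):=\sup_{s\le t}\E\big[\omega(u_s,\sqrt t)\1_{\{s<\tau\}}\big]\longrightarrow0\qquad\text{as }t\downarrow0 .
\end{equation}
Note also that $\gamma\le2L$. For $r,s\le t\le T$, the left side of \eqref{eq:mod1} is at most the geometric mean of its two bounds, namely $C\gamma(t)^{1/2}(r/s)^{1/16}$. By \eqref{eq:Gamma} and Jensen's inequality,
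\[
\E\big[\Gamma_{t-s}(u_s)\1_{\{s<\tau\}}\big]
\le\frac{C}{t-s}\Big(\int_0^{t-s}\gamma(t)^{\beta/3}\Big(\frac rs\Big)^{2\theta}\frac{dr}r\Big)^{1/2}
\le C\gamma(t)^{\beta/6}(t-s)^{\theta-1}s^{-\theta}.
\]
The integral of $(t-s)^{\theta-1}s^{-\theta}$ over $(0,t)$ is finite and independent of $t$. So \eqref{eq:mod2} gives Assumption \ref{ass:int}(i).

We next check Assumption \ref{ass:int}(ii). Let $\varrho(x):=\sqrt{1+x^2}$. Splitting the real line at $|x|=2\ell^{-1/4}$, and using \eqref{eq:shift} on the bounded part, we have for $f\ge0$ and $\ell\le1$,
\[
\omega(f,\ell)\le4\ell^{1/8}\|f\|_H+2\ell^{1/4}\ip{f}{\varrho}.
\]
Fix $\delta\in(0,T)$ and work on $\{T<\tau\}$. By Proposition \ref{prop:apriori}(iii), $u_\delta$ has compact support a.s. By Proposition \ref{prop:apriori}(ii), $\ip{u_s}{\varrho}$ is then a.s. bounded on $[\delta,T]$. So is $\|u_s\|_H\le\|p_s\|_H\|u_0\|_1+\|w_s\|_H$. Hence there is a finite random variable $\kappa$ such that $\omega(u_s,\sqrt r)\le\kappa r^{1/16}$ for all $s\in[\delta,T]$ and $r\le1$. By \eqref{eq:Gamma}, $N(u_s)\le C\kappa^{\beta/3}$ on $[\delta,T]$. Letting $L\to\infty$ gives Assumption \ref{ass:int}(ii), and Theorem \ref{thm:abstract} applies.

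(ii) If $u_0=0$, then $u\equiv0$. Otherwise we use the following theorem of Evans \& Perkins \cite{EP}, see also \cite[Section III.2]{Perkins}: if $\mu,\mu'\in\Mc$, $\mu'\ne0$ and $0<r\le t$, then $S_r(\mu,\cdot)$ is absolutely continuous with respect to $S_t(\mu',\cdot)$.

Let $O$ be a Borel set with $S_t(u_0,O)=0$. Then $S_r(f,O)=0$ for all $f\in\Ec$ and $r\in(0,t]$. Since $\Xi$ has law $S_r(f,\cdot)$, it follows that $G_r\1_O=0$. Now \eqref{eq:rep}, with $a=0$, $Y=1$ and $\sigma=\tau_L$, gives $\P[u_t\in O,\ t\le\tau_L]=0$. We let $L\to\infty$.
\end{proof}

\section{The Burgers superprocess}\label{sect:Burgers}

The equation of \cite{BA} is $\partial_tu=\partial_x^2u+\lambda u\,\partial_xu+\gamma\sqrt u\,\dot W$. For $\gamma\ne0$, the process $2\gamma^{-2}u_{t/2}$ solves \eqref{eq:SPDE} with a quadratic flux. For such fluxes we show that the bound on $\|u_t\|_\infty$ in Definition \ref{def:sol} is automatic. We also include a proof of existence, so that existence and uniqueness are stated in the same class.

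\begin{Assumption}\label{ass:Q}
$F(0)=0$ and $|F(r)-F(r')|\le B(1+r+r')|r-r'|$ for all $r,r'\ge0$.
\end{Assumption}

By an \emph{$L^2$-solution} we mean an adapted process of nonnegative functions, started from $u_0$, which satisfies \eqref{eq:MP} with $J_s=F(u_s)$, and such that $\sup_{t\le T}\|u_t\|_2<\infty$ a.s. for all $T$.

\begin{Proposition}\label{prop:bounded}
Let Assumption \ref{ass:Q} hold and let $u_0\in\Ec$. Then every $L^2$-solution is a solution in the sense of Definition \ref{def:sol}. Moreover, $\P[\sup_{t\le T}\|u_t\|_\infty>K]\to0$ as $K\to\infty$, at a rate which depends only on $(B,T,u_0)$.
\end{Proposition}

\begin{proof}
Let $\tau:=\inf\{t:\|u_t\|_2>L\}$, and note that $|F(r)|\le B(r+r^2)$.

(i) \emph{The mass.} Let $\chi\in C_c^\infty$ be even, nonincreasing on $\R_+$ and equal to $1$ near $0$, and put $\chi_R:=\chi(\cdot/R)$. Before $\tau$, the drift of $\ip{u_t}{\chi_R}$ is bounded by
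\[
\eps_R:=\tfrac L2\|\chi_R''\|_2+BL\|\chi_R'\|_2+BL^2\|\chi_R'\|_\infty,
\]
which decreases to $0$. For $R'>R$, the process $\ip{u_{t\wedge\tau}}{\chi_{R'}-\chi_R}+2\eps_R(T-t)$ is a nonnegative supermartingale on $[0,T]$. Its initial value tends to $0$ as $R\to\infty$, uniformly in $R'$. So $\ip{u_t}{\chi_R}$ converges uniformly on $[0,T\wedge\tau]$, in probability. As $L$ is arbitrary, the total mass is finite and continuous. Hence $u$ is continuous in $\Mc$, and $(u,F(u))$ is admissible.

(ii) \emph{The noise term.} We use the factorization method of \cite{DKZ}. With $a:=1/10$, the stochastic Fubini theorem gives, on $\{t\le\tau\}$,
\begin{gather*}
Z_t=\frac{\sin\pi a}{\pi}\int_0^t(t-s)^{a-1}P_{t-s}V_s\,ds,\\
V_s(x):=\int_0^{s\wedge\tau}\!\!\int(s-r)^{-a}p_{s-r}(x-y)\,M(dr,dy).
\end{gather*}
For $r\le T$ we have $\|p_r^2*f\|_8\le Cr^{-3/4}\|f\|_2$. The Burkholder--Davis--Gundy and Minkowski inequalities yield
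\[
\E\|V_s\|_{16}^{16}\le C\Big(L\int_0^sr^{-2a-3/4}dr\Big)^8\le CL^8 .
\]
Since $\|P_rV_s\|_\infty\le Cr^{-1/32}\|V_s\|_{16}$ and $a>\frac1{32}+\frac1{16}$, H\"older's inequality in time shows that
\[
\zeta:=\|u_0\|_\infty+\sup_{t\le T\wedge\tau}\|Z_t\|_\infty\qquad\text{satisfies}\qquad\E[\zeta]\le C(L,T,u_0).
\]

(iii) \emph{The drift term.} Work on $\{\tau>T,\ m^*\le L\}$. There $\|F(u_s)\|_1\le B(L+L^2)$. As $\|p_r'\|_4=Cr^{-7/8}$, the term $D$ of \eqref{eq:mild} satisfies $\|D_t\|_4\le C$. We have $u_t\le\zeta+|D_t|$. Separating the regions $u_t\le2\zeta$ and $u_t>2\zeta$, we get
\[
\|u_t\|_4^4\le4\zeta^2L^2+16\|D_t\|_4^4 .
\]
Thus $\|F(u_t)\|_2\le C(1+\zeta)$. As $\|p_r'\|_2=Cr^{-3/4}$, we deduce that $\|D_t\|_\infty\le C(1+\zeta)$, and the same bound holds for $\|u_t\|_\infty$. Therefore
\begin{equation}\label{eq:sup}
\P\Big[\sup_{t\le T}\|u_t\|_\infty>K\Big]\le\P[\tau\le T]+\P[m^*>L]+\frac{C(B,L,T,u_0)}K .
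\end{equation}
Letting $K\to\infty$ and then $L\to\infty$ proves the first assertion.

(iv) \emph{Uniformity.} It remains to bound $\P[\tau\le T]$, which we do by the classical energy estimate of \cite{DDT}. Extend $F$ by $0$ to the negative half-line. The function $y:=u-Z$ solves $\partial_ty=\frac12\partial_x^2y-\partial_xF(u)$, and we now know that $F(u)\in L^\infty([0,T];L^2)$. So $y\in L^2([0,T];H^1)$. As $\ip{F(y)}{\partial_xy}=0$,
\begin{align*}
\frac d{dt}\|y\|_2^2&=-\|\partial_xy\|_2^2+2\ip{F(y+Z)-F(y)}{\partial_xy}\\
&\le-\tfrac12\|\partial_xy\|_2^2+C\big(\|Z\|_2^2+\|Z\|_4^4+\|Z\|_2^2\|y\|_\infty^2\big)\\
&\le C\big(\|Z\|_2^2+\|Z\|_4^4\big)+C\|Z\|_2^4\,\|y\|_2^2 .
\end{align*}
Here $C$ depends only on $B$, and we used $\|y\|_\infty^2\le\|y\|_2\|\partial_xy\|_2$. The space $H$ embeds in $L^2\cap L^4$. By Gronwall's lemma and \eqref{eq:Z}, $\P[\tau\le T]\to0$ as $L\to\infty$, at a rate which depends only on $(B,T,u_0)$. We conclude by \eqref{eq:sup}.
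\end{proof}

\begin{Theorem}\label{thm:Burgers}
Let Assumption \ref{ass:Q} hold, as it does for the Burgers superprocess. For every $u_0\in\Ec$, equation \eqref{eq:SPDE} has an $L^2$-solution, and all $L^2$-solutions started from $u_0$ have the same law.
\end{Theorem}

\begin{proof}
Uniqueness follows from Proposition \ref{prop:bounded} and Theorem \ref{thm:main}. We turn to existence.

(i) \emph{Compactness.} Choose $\varrho$ as in Proposition \ref{prop:apriori}(ii), with $\varrho(x)\to\infty$ as $|x|\to\infty$ and $\ip{u_0}{\varrho}<\infty$. Consider the nonnegative paths for which $\sup_{t\le T}\ip{u_t}{\varrho}$ and the norm of $u_t-P_tu_0$ in $C^{1/32}([0,T];H)$ are bounded by a given constant. By the theorems of Rellich and Arzel\`a--Ascoli, they form a relatively compact subset of $C([0,T];L^1)$.

Let now $(u^n,J^n)$ be admissible pairs such that, for each $T$, the probability that $|J^n_s|\le Au^n_s$ for all $s\le T$ tends to $1$ as $A\to\infty$, uniformly in $n$. By Proposition \ref{prop:apriori}, $(u^n)$ is tight in $C(\R_+;L^1)$. Along a subsequence, we may assume by Skorokhod's representation that $u^n\to u$ a.s. The martingales $M^n(\phi)$ have uniformly bounded moments of all orders, because their brackets are controlled by the total mass. So $u$ satisfies \eqref{eq:MP} with $J=F(u)$, provided that $\int_0^T\|J^n_s-F(u_s)\|_1ds\to0$ in probability for all $T$.

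(ii) \emph{Lipschitz flux.} Suppose first that $F$ has a global Lipschitz constant $A$. We construct $u^n$ on the successive intervals $[k/n,(k+1)/n]$. Given $f:=u^n_{k/n}$, which has a density by Proposition \ref{prop:apriori}, set
\[
b:=P_{1/n}F(f)/P_{1/n}f\qquad(b:=0\text{ if }f=0).
\]
This function is continuous and bounded by $A$. On the next interval, let $u^n$ be the Dawson--Watanabe superprocess started from $f$, with unit branching rate and spatial generator $\frac12\partial_x^2+b\,\partial_x$. This process exists and satisfies \eqref{eq:MP} with $J^n_s=b\,u^n_s$, see \cite[Theorem II.5.1]{Perkins}. Its law depends measurably on $f$, as its Laplace functionals do. Step (i) applies, because
\[
\|J^n_s-F(u_s)\|_1\le A\|u^n_s-P_{1/n}f\|_1+\|P_{1/n}F(f)-F(u_s)\|_1\longrightarrow0,
\]
where $f=u^n_{\lfloor ns\rfloor/n}$. By Proposition \ref{prop:apriori}(i) and Fatou's lemma, the limit is locally bounded in $L^2$. It is thus an $L^2$-solution.

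(iii) \emph{General case.} The fluxes $F_n(r):=F(r\wedge n)$ are Lipschitz, and satisfy Assumption \ref{ass:Q} with the same constant $B$. Let $u^n$ be the solutions given by (ii). By Proposition \ref{prop:bounded}, the variables $\sup_{t\le T}\|u^n_t\|_\infty$ are bounded in probability. Hence $(u^n)$ is tight, and any limit $u$ satisfies $\sup_{t\le T}\|u_t\|_\infty<\infty$ a.s. Since $F$ is locally Lipschitz, $F_n(u^n)\to F(u)$ in $C([0,T];L^1)$ in probability. We conclude by (i).
\end{proof}

\section{Further discussions}\label{sect:further}

\paragraph{Properties at a fixed time}
By Theorem \ref{thm:main}(ii), every almost sure property of super-Brownian motion at a fixed time holds for the solution of \eqref{eq:SPDE}. For instance, Hughes \& Perkins \cite{HP} proved that, on survival, the boundary of the set where the density is positive has a deterministic Hausdorff dimension in $(0,1)$. The same is therefore true of the Burgers superprocess, with the same dimension.

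\paragraph{The limit of short range interactions}
Let $b$ be bounded and Lipschitz, and let $(u^\eps,J^\eps)$ be admissible with $J^\eps_s=u^\eps_s\,b(P_\eps u^\eps_s)$. Here the individuals feel the density averaged over a distance $\sqrt\eps$. If $u^\eps_s\to u_s$ in $L^1$, then $J^\eps_s\to u_sb(u_s)$ in $L^1$. As in the proof of Theorem \ref{thm:Burgers}, the family is tight and its limit points as $\eps\downarrow0$ are $L^2$-solutions with $F(r)=rb(r)$. By uniqueness, the whole family converges in law.

\paragraph{Nonlocal velocities and systems}
The proof of Theorem \ref{thm:main} uses the flux only through \eqref{eq:Fprop}. Moreover, its bounds on $\omega(u_s,\ell)$ also hold for $\ell+\omega(u_s,\ell)$ when $\ell$ stays bounded. The theorem therefore remains true for every measurable map $f\mapsto\mathbf F(f)\in L^1$ such that
\[
|\mathbf F(f)|\le A_Lf,\qquad\omega(\mathbf F(f),\ell)\le A_L\big(\ell+\omega(f,\ell)\big)^\beta
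\qquad\text{when }\|f\|_1+\|f\|_\infty\le L .
\]
Examples are the velocities $k*f$ with $k$ bounded and measurable, and $b(\int_{-\infty}^xf)$ with $b$ H\"older continuous.

The same proof covers finitely many species driven by independent noises, with locally Lipschitz fluxes $F_i(r_1,\dots,r_m)$ such that $|F_i|\le A_Lr_i$ on $[0,L]^m$. One takes for $S_t$ the product semigroup and for $\Wc$ the sum of the weights of the species, and applies Proposition \ref{prop:apriori} to each species.

\paragraph{On the limits of the method}
We do not treat unbounded initial densities or general initial measures. For fluxes outside Assumption \ref{ass:Q} we make no claim of existence, and Theorem \ref{thm:main} says that there is at most one law for a non-exploding solution. Finally, Proposition \ref{prop:weight} rests on the independence of the clusters. It has no direct counterpart for the Wright--Fisher noise $\sqrt{u(1-u)}\,\dot W$, for which we leave the corresponding question open.

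\begin{thebibliography}{99}\small

\bibitem{ABBP} S. R. Athreya, M. T. Barlow, R. F. Bass and E. A. Perkins, Degenerate stochastic differential equations and super-Markov chains, \emph{Probab. Theory Related Fields} 123 (2002).

\bibitem{AT} S. Athreya and R. Tribe, Uniqueness for a class of one-dimensional stochastic PDEs using moment duality, \emph{Ann. Probab.} 28 (2000).

\bibitem{BMS} C. Barnes, L. Mytnik and Z. Sun, Wright--Fisher stochastic heat equations with irregular drifts, arXiv:2402.11160.

\bibitem{BA} G. Bonnet and R. J. Adler, The Burgers superprocess, \emph{Stochastic Process. Appl.} 117 (2007).

\bibitem{DDT} G. Da Prato, A. Debussche and R. Temam, Stochastic Burgers' equation, \emph{NoDEA} 1 (1994).

\bibitem{DKZ} G. Da Prato, S. Kwapie\'n and J. Zabczyk, Regularity of solutions of linear stochastic equations in Hilbert spaces, \emph{Stochastics} 23 (1987).

\bibitem{Dawson} D. A. Dawson, Geostochastic calculus, \emph{Canad. J. Statist.} 6 (1978).

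\bibitem{DP91} D. A. Dawson and E. A. Perkins, Historical processes, \emph{Mem. Amer. Math. Soc.} 93 (1991).

\bibitem{DP06} D. A. Dawson and E. A. Perkins, On the uniqueness problem for catalytic branching networks and other singular diffusions, \emph{Illinois J. Math.} 50 (2006).

\bibitem{DK} P. Donnelly and T. G. Kurtz, Particle representations for measure-valued population models, \emph{Ann. Probab.} 27 (1999).

\bibitem{EP} S. N. Evans and E. A. Perkins, Absolute continuity results for superprocesses with some applications, \emph{Trans. Amer. Math. Soc.} 325 (1991).

\bibitem{FLLL} E. Fourni\'e, J.-M. Lasry, J. Lebuchoux and P.-L. Lions, Applications of Malliavin calculus to Monte-Carlo methods in finance II, \emph{Finance Stoch.} 5 (2001).

\bibitem{HOTTW} P. Henry-Labord\`ere, N. Oudjane, X. Tan, N. Touzi and X. Warin, Branching diffusion representation of semilinear PDEs and Monte Carlo approximation, \emph{Ann. Inst. Henri Poincar\'e Probab. Stat.} 55 (2019); arXiv:1603.01727.

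\bibitem{HP} T. Hughes and E. A. Perkins, On the boundary of the zero set of super-Brownian motion and its local time, \emph{Ann. Inst. Henri Poincar\'e Probab. Stat.} 55 (2019).

\bibitem{Iscoe} I. Iscoe, On the supports of measure-valued critical branching Brownian motion, \emph{Ann. Probab.} 16 (1988).

\bibitem{KS} N. Konno and T. Shiga, Stochastic partial differential equations for some measure-valued diffusions, \emph{Probab. Theory Related Fields} 79 (1988).

\bibitem{KT} J. Koskela and O. Tough, Well-posedness for Wright--Fisher SPDEs with measurable drift, arXiv:2609.23518.

\bibitem{LS} P.-S. Li and Z. Sun, Pathwise nonuniqueness among nonnegative solutions to the density SPDE of super-Brownian motion, arXiv:2612.17220.

\bibitem{LXY} P.-S. Li, J. Xiong and X. Yang, Well-posedness and particle approximation for a stochastic heat equation with density-dependent branching noise, arXiv:2612.06210.

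\bibitem{Mytnik} L. Mytnik, Weak uniqueness for the heat equation with noise, \emph{Ann. Probab.} 26 (1998).

\bibitem{MW} L. Mytnik and J. Weinberger, Weak existence and uniqueness for super-Brownian motion with irregular drift, arXiv:2509.10984.

\bibitem{Perkins} E. A. Perkins, Dawson--Watanabe superprocesses and measure-valued diffusions, in \emph{Lectures on Probability Theory and Statistics (Saint-Flour, 1999)}, Lecture Notes in Math. 1781, Springer, 2002.

\bibitem{Priola} E. Priola, An optimal regularity result for Kolmogorov equations and weak uniqueness for some critical SPDEs, \emph{Ann. Probab.} 49 (2021).

\bibitem{Reimers} M. Reimers, One dimensional stochastic partial differential equations and the branching measure diffusion, \emph{Probab. Theory Related Fields} 81 (1989).

\bibitem{SV} D. W. Stroock and S. R. S. Varadhan, \emph{Multidimensional Diffusion Processes}, Springer, 1979.

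\bibitem{Xiong} J. Xiong, Super-Brownian motion as the unique strong solution to an SPDE, \emph{Ann. Probab.} 41 (2013).

\end{thebibliography}

\end{document}
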